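\documentclass[reqno,12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{microtype}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb R}
\newcommand{\one}{\mathbf 1}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\tr}{\operatorname{tr}}

\title[The threshold bound for spanning trees]
{The threshold bound for\\ spanning trees in arbitrary graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
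We prove that a connected graph with degrees $d_1\ge\dots\ge d_n\ge1$ has at
most $\frac1{nh}\prod_{i\le h}(d_i+1)\prod_{i>h}d_i$ spanning trees, where $h$
is the largest index with $d_h\ge h$, and that the threshold graphs are the
only graphs attaining this bound. The inequality implies both the bound of
Klee, Narayanan, and Sauermann and Ehrenborg's Ferrers bound for bipartite
graphs, recently proved by Ho.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a connected simple graph with $n\ge2$ vertices and degrees
$d_1\ge d_2\ge\dots\ge d_n$, and write $\tau(G)$ for its number of spanning
trees. The \emph{$h$-index} of~$G$ is the largest integer~$h$ with $d_h\ge h$.
We call $G$ a \emph{threshold graph} if its vertex set splits into a clique and
an independent set in such a way that the neighborhoods of the independent
vertices form a chain under inclusion; see~\cite{MahadevPeled} for many
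equivalent definitions.

Klee, Narayanan, and Sauermann~\cite{KNS} asked for the best possible upper
bound on~$\tau(G)$ in terms of the degrees. They proved a bound that is exact
for complete graphs, and they identified Ehrenborg's conjecture for bipartite
graphs as the main open problem of the area. Ho~\cite{Ho} has now proved that
conjecture, whose extremal graphs are the Ferrers graphs, the bipartite
counterparts of threshold graphs. We show that both results follow from a
single inequality, which holds for all graphs and is exact on all connected
threshold graphs.

\begin{theorem}\label{thm:simple}
Let $G$ be a connected simple graph with $n\ge2$ vertices, degrees
$d_1\ge\dots\ge d_n$, and $h$-index~$h$. Then
\begin{equation}\label{eq:simple}
\tau(G)\le\frac1{nh}\prod_{i=1}^h(d_i+1)\prod_{i=h+1}^nd_i .
\end{equation}
Equality holds precisely when $G$ is a threshold graph.
\end{theorem}

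Since $\prod_{i\le h}(1+1/d_i)\le(1+1/h)^h<e$, it follows that
\begin{equation}\label{eq:h-index}
\tau(G)<\frac{e}{nh}\,d_1d_2\cdots d_n,
\end{equation}
and complete graphs show that the constant~$e$ cannot be lowered.

The result takes a simpler form when loops are allowed. A \emph{looped graph}
is a finite graph without multiple edges in which each vertex may carry one
loop. The neighborhood~$N(v)$ contains~$v$ exactly when $v$ has a loop, and the
degree of~$v$ is $d_v=|N(v)|$, so that a loop counts once. Loops have no effect
on connectivity or on spanning trees.

\begin{theorem}\label{thm:main}
Let $G$ be a connected looped graph with $n$ vertices and $k\ge1$ loops. Then
\begin{equation}\label{eq:main}
nk\,\tau(G)\le\prod_{v\in V(G)}d_v .
\end{equation}
Equality holds precisely when the neighborhoods $N(v)$, for $v\in V(G)$, form a
chain under inclusion.
\end{theorem}

Theorem~\ref{thm:simple} is the case in which the loops are placed on the $h$
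vertices of largest degree, and this is the best placement.

Theorem~\ref{thm:main} also has a probabilistic meaning. Let every vertex~$v$
independently choose a uniformly random element $f(v)$ of~$N(v)$. Some iterate
of the map~$f$ is constant exactly when the arrows $v\to f(v)$ form a spanning
tree directed toward a loop, and there are $k\,\tau(G)$ such maps. On the
complete graph with all $n$ loops this event has probability $1/n$, which is
Cayley's formula. Theorem~\ref{thm:main} says that \emph{the probability is at
most $1/n$ on every graph}.

\subsection*{Earlier work}
McKay~\cite{McKay} and Alon~\cite{Alon} bounded the number of spanning trees of
regular graphs. For general degree sequences, Grone and
Merris~\cite{GroneMerris}, Kostochka~\cite{Kostochka}, and Klee, Narayanan, and
Sauermann~\cite{KNS} proved the respective upper bounds
\[
\Bigl(\frac n{n-1}\Bigr)^{n-1}\frac{\prod_id_i}{2|E(G)|},
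\qquad
\frac{\prod_id_i}{n-1},
\qquad
\frac{\prod_i(d_i+1)}{n^2}.
\]
The third is the case $k=n$ of Theorem~\ref{thm:main}. The
bound~\eqref{eq:h-index} improves the second by a factor of order~$h$. Up to a
constant factor it is never weaker than the first, because $nh>|E(G)|$, and it
can be much stronger. For example, take a clique on $s$ vertices and attach
$s^2-s$ pendant vertices to one of them. Then the bound~\eqref{eq:simple} is
exact, while the first two bounds are too large by a factor of order~$\sqrt n$
and the third by a factor exponential in~$n$.

The fact that threshold graphs attain equality is known. It is a form of the
product formula of Merris~\cite{Merris} and of Hammer and
Kelmans~\cite{HammerKelmans}, which Martin and Reiner~\cite{MartinReiner}
refined with weights. The new parts of our theorems are the inequality for all
other graphs and its strictness.

For a connected bipartite graph with parts $X$ and~$Y$, Ehrenborg conjectured
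(see~\cite{Slone}) that
\begin{equation}\label{eq:ferrers}
\tau(G)\le\frac1{|X|\,|Y|}\prod_{v\in V(G)}d_v,
\end{equation}
after he and van~Willigenburg~\cite{EvW} had shown that Ferrers graphs attain
this value. Cherkashin and Prozorov~\cite{CP} showed that the conjecture is
equivalent to a polynomial inequality, and Ho~\cite{Ho} proved it, together
with its equality cases. The inequality~\eqref{eq:ferrers} is a limiting case
of Theorem~\ref{thm:main}; see Corollary~\ref{cor:bipartite}. This does not
give an independent proof of Ho's theorem, because Section~\ref{sec:projections}
adapts his projections, his choice of basis, and his use of Hadamard's
inequality. With little change, his argument proves Theorem~\ref{thm:main} when
the loopless vertices form an independent set. The work here lies in handling
the edges between loopless vertices.

\subsection*{Outline of the proof}
Let $K$ be the set of vertices with loops, and let $Y$ be its complement. In
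Section~\ref{sec:reduction} we take a graph that maximizes the ratio of the two
sides of inequality~\eqref{eq:main} and compare it with the graphs that differ
from it in one edge or loop. The resulting conditions on effective resistances
describe an arrangement of points and balls in a Euclidean half-space. They
force $K$ to be a clique, and they force the non-neighbors of each vertex
of~$K$ to form an independent set.

In Section~\ref{sec:projections} we write $nk\,\tau(G)=\det L_Y\cdot\det M$,
where $L_Y$ is a block of the Laplacian matrix and $M$ is a $k\times k$ matrix.
Unlike in the bipartite case, $\det M$ can exceed the product of the degrees
in~$K$. We show that
\[
\det M\le\Bigl(\prod_{x\in K}d_x\Bigr)\exp\Bigl(\sum_{x\in K}\frac{\ell_x}{d_x}\Bigr),
\]
where $\ell_x$ is the sum, over the non-neighbors~$y$ of~$x$, of the
probability that a random walk from~$y$ first enters~$K$ at~$x$. On the other
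hand, closed walks inside~$Y$ make $\det L_Y$ smaller than the product of the
degrees in~$Y$. In Section~\ref{sec:walks} we prove that, in an extremal graph,
the closed walks of lengths two and three already cancel the exponential
factor. Section~\ref{sec:proof} combines these steps, and
Section~\ref{sec:further} derives a polynomial form, the bipartite bound, and
sharp inequalities for Laplacian eigenvalues.

\section{Reduction to extremal graphs}\label{sec:reduction}

From now on, \emph{graph} means looped graph, and an \emph{edge} joins two
distinct vertices. For a connected graph~$G$ with vertex set~$V$ and
$n=|V|\ge2$, we write $K$ for the set of vertices with loops, and we set
\[
k=|K|,\qquad Y=V\setminus K,\qquad r_v=\frac1{d_v},\qquad
\Psi(G)=\frac{nk\,\tau(G)}{\prod_{v\in V}d_v}.
\]
Our aim is to prove that $\Psi(G)\le1$.

Let $A$ be the adjacency matrix, with $A_{vv}=1$ for $v\in K$, and let
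$D=\diag(d_v)$. The loops cancel in $L=D-A$, so $L$ is the usual Laplacian
matrix. We denote by $e_v$ a standard basis vector, by $\one_S$ the indicator
vector of a set~$S$, by $\one$ an all-ones vector, and by $J$ an all-ones
square matrix.

On the space of vectors in~$\RR^V$ with coordinate sum zero, the Moore--Penrose
inverse~$L^+$ is positive definite, so $\|\xi\|^2=\xi^\top L^+\xi$ defines a
Euclidean norm. The \emph{effective resistance} between distinct vertices $u$
and~$v$ is $R_{uv}=\|e_u-e_v\|^2$. We need two standard consequences of the
matrix-tree theorem and the matrix determinant lemma. The first is the identity
\begin{equation}\label{eq:rank-one}
\det(L+ab^\top)=(\one^\top a)(\one^\top b)\,\tau(G)\qquad(a,b\in\RR^V)
\end{equation}
of Klee and Stamps~\cite[Lemma~1]{KleeStamps}. The second is that adding a
missing edge~$uv$ multiplies $\tau(G)$ by $1+R_{uv}$, and deleting an edge~$uv$
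multiplies it by $1-R_{uv}$. This follows by applying the determinant lemma to
the matrix $L+J\pm(e_u-e_v)(e_u-e_v)^\top$.

Let $\nu_v=r_v\one_{N(v)}$ be the uniform distribution on~$N(v)$. For distinct
vertices $u$ and~$v$, define
\begin{equation}\label{eq:def-sigma}
\sigma_{uv}=\|\nu_u-\nu_v\|^2+A_{uu}r_u^2+A_{vv}r_v^2 .
\end{equation}

\begin{lemma}\label{lem:resistance}
For distinct vertices $u$ and~$v$, we have
$R_{uv}=r_u+r_v-2A_{uv}r_ur_v+\sigma_{uv}$.
\end{lemma}

\begin{proof}
Put $f=r_ue_u-r_ve_v$ and $\xi=\nu_u-\nu_v$. Since $r_vLe_v=e_v-\nu_v$, we have
$e_u-e_v=Lf+\xi$, and therefore
$R_{uv}=f^\top Lf+2f^\top\xi+\|\xi\|^2$. The first two terms are given by
\begin{align*}
f^\top Lf&=r_u+r_v-A_{uu}r_u^2-A_{vv}r_v^2+2A_{uv}r_ur_v,\\
f^\top\xi&=A_{uu}r_u^2+A_{vv}r_v^2-2A_{uv}r_ur_v .
\end{align*}
Substituting these values proves the lemma.
\end{proof}

\begin{definition}\label{def:reduced}
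A connected graph with $n\ge2$ and $k\ge1$ is \emph{reduced} if it satisfies
the following conditions.
\begin{enumerate}
\item[(R1)] The set $K$ is a clique.
\item[(R2)] Every vertex $y\in Y$ has degree $d_y\le k$.
\item[(R3)] For every $x\in K$, the set $Y\setminus N(x)$ is independent.
\end{enumerate}
\end{definition}

\begin{proposition}\label{prop:reduced}
Suppose that $G$ maximizes $\Psi$ among all connected graphs with vertex
set~$V$, where $|V|\ge2$. Then $G$ is reduced.
\end{proposition}

\begin{proof}
The maximum is positive, so $k\ge1$. Let $u$ and~$v$ be distinct vertices. If
they are not adjacent, then adding the edge~$uv$ does not increase~$\Psi$, so
$1+R_{uv}\le(1+r_u)(1+r_v)$. If they are adjacent, then
$1-R_{uv}\le(1-r_u)(1-r_v)$. Indeed, the left-hand side is zero when $uv$ is a
bridge, and otherwise the inequality says that deleting~$uv$ does not
increase~$\Psi$. By Lemma~\ref{lem:resistance}, these two inequalities become
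\begin{equation}\label{eq:flip}
\sigma_{uv}\le r_ur_v\quad\text{if }A_{uv}=0,
\qquad
\sigma_{uv}\ge r_ur_v\quad\text{if }A_{uv}=1 .
\end{equation}

For distinct $u,v\in K$ we have $\sigma_{uv}\ge r_u^2+r_v^2>r_ur_v$, so $u$
and~$v$ are adjacent. This proves~(R1). Adding a loop at $y\in Y$ multiplies
$\Psi$ by $(1+1/k)/(1+1/d_y)$, which exceeds~$1$ when $d_y>k$. This
proves~(R2).

To prove~(R3), let $x\in K$, and let $y$ and~$w$ be distinct vertices of
$Y\setminus N(x)$. The first inequality in~\eqref{eq:flip} gives
\begin{equation}\label{eq:in-ball}
\|\nu_y-\nu_x\|^2\le r_x(r_y-r_x)
\qquad\text{and}\qquad
\|\nu_x-\nu_w\|^2\le r_x(r_w-r_x).
\end{equation}
The vectors $\nu_y-\nu_x$ and $\nu_x-\nu_w$ have $x$-coordinates $-r_x$
and~$r_x$, so the triangle inequality for their sum is strict. Combining it
with the Cauchy--Schwarz inequality, we obtain
\[
\|\nu_y-\nu_w\|
<\sqrt{r_y-r_x}\,\sqrt{r_x}+\sqrt{r_x}\,\sqrt{r_w-r_x}
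\le\sqrt{r_yr_w}.
\]
Thus $\sigma_{yw}<r_yr_w$, and the second inequality in~\eqref{eq:flip} shows
that $y$ and~$w$ are not adjacent.
\end{proof}

\begin{remark}
Represent each $x\in K$ by the point $(\nu_x,r_x)$ of an upper half-space, and
each $y\in Y$ by the ball of diameter~$r_y$ that touches the boundary
at~$(\nu_y,0)$. By~\eqref{eq:flip}, the point of~$x$ lies in the ball of every
non-neighbor of~$x$, and the balls of adjacent vertices of~$Y$ have disjoint
interiors. Apart from the case of tangency, condition~(R3) says that two such
balls cannot contain the same point.
\end{remark}

\section{Projections and harmonic measure}\label{sec:projections}

In this section $G$ is connected, $n\ge2$, and $K$ is a nonempty clique. The
set~$Y$ may be empty, in which case empty determinants and products equal~$1$.
Listing $K$ before~$Y$, we have
\[
L=\begin{pmatrix}D_K-J&-B\\-B^\top&L_Y\end{pmatrix},
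\qquad L_Y=D_Y-A_Y,
\]
where $D_K$ and~$D_Y$ are the diagonal blocks of~$D$, and $B$ and~$A_Y$ are the
$K\times Y$ and $Y\times Y$ blocks of~$A$.

The matrix~$L_Y$ is positive definite, because $G$ is connected and $K$ is
nonempty. The nonnegative matrix $\Pi=D_Y^{-1}A_Y$ is similar to the symmetric
matrix $\Id-D_Y^{-1/2}L_YD_Y^{-1/2}$, so its eigenvalues are real and less
than~$1$. By the Perron--Frobenius theorem its spectral radius is less
than~$1$. Consequently the matrix
\begin{equation}\label{eq:green}
\Gamma=L_Y^{-1}=\sum_{j\ge0}\Pi^jD_Y^{-1}
\end{equation}
has nonnegative entries. For $y\in Y$ and $x\in K$, define
\begin{equation}\label{eq:def-mu}
T_y=N(y)\cap K,\qquad
\mu_y(x)=(\Gamma B^\top)_{yx},\qquad
\ell_x=\sum_{y\in Y\setminus N(x)}\mu_y(x).
\end{equation}
The identity $L\one=0$ gives $L_Y\one=B^\top\one$, so each $\mu_y$ is a
probability measure on~$K$. It is the \emph{harmonic measure}, that is, the law
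of the first vertex of~$K$ visited by a simple random walk from~$y$. We call
$\ell_x$ the \emph{leak} at~$x$. If $Y$ is independent, then $\mu_y$ is uniform
on~$T_y$ and every leak is zero.

Finally, define the symmetric $K\times K$ matrices
\begin{equation}\label{eq:def-M}
W=B\Gamma B^\top,\qquad \Lambda=D_K-J-W,\qquad M=\Lambda+\frac nkJ .
\end{equation}
Then $W_{xx'}=\sum_{y:\,x\in T_y}\mu_y(x')$. Moreover $\Lambda\one=0$, because
both $(D_K-J)\one$ and $W\one$ equal~$B\one$.

\begin{lemma}\label{lem:factor}
The matrix $M$ is positive semidefinite, and
$nk\,\tau(G)=\det L_Y\cdot\det M$.
\end{lemma}

\begin{proof}
The matrix $L+\frac nk\one_K\one_K^\top$ is positive semidefinite, and its
determinant is $nk\,\tau(G)$ by equation~\eqref{eq:rank-one}. The Schur
complement of its block~$L_Y$ is~$M$.
\end{proof}

Following Ho~\cite{Ho}, we attach to every nonempty set $S\subseteq K$ the
$K\times K$ matrices
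\[
P_S=\diag(\one_S)-\frac1{|S|}\one_S\one_S^\top
\qquad\text{and}\qquad
Q_S=P_S+\frac1kJ .
\]
The first is the orthogonal projection onto the vectors that are supported
on~$S$ and have sum zero. We also set
\begin{equation}\label{eq:def-delta}
\delta(S)=\sum_{y\in Y}\frac{|S\setminus T_y|}{|S|}\,\mu_y(K\setminus S).
\end{equation}
Clearly $\delta(S)\ge0$ and $\delta(K)=0$. When $Y$ is independent, $\delta(S)$
is the sum of the overlap defects of~\cite{Ho}.

\begin{lemma}\label{lem:trace}
For every nonempty set $S\subseteq K$, we have
\[
\tr(Q_SM)=\sum_{x\in S}(d_x+\ell_x)+\delta(S).
\]
\end{lemma}

\begin{proof}
Write $s=|S|$. Since $P_S\one=\Lambda\one=0$, we have
\[
\tr(Q_SM)=n+\tr(P_S\Lambda)
=n+\sum_{x\in S}\Lambda_{xx}+\frac1s\,\one_S^\top\Lambda\one_{K\setminus S}.
\]
By the formula for the entries of~$W$, the last two terms are
\begin{align*}
\sum_{x\in S}\Lambda_{xx}
&=\sum_{x\in S}d_x-s-\sum_{y\in Y}\mu_y(S\cap T_y),\\
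\frac1s\,\one_S^\top\Lambda\one_{K\setminus S}
&=-(k-s)-\sum_{y\in Y}\frac{|S\cap T_y|}{s}\,\mu_y(K\setminus S).
\end{align*}
Each $\mu_y$ has total mass~$1$, so
\[
n-k=\sum_{y\in Y}\bigl(\mu_y(S\cap T_y)+\mu_y(S\setminus T_y)+\mu_y(K\setminus S)\bigr).
\]
Adding up, we find that
$\tr(Q_SM)=\sum_{x\in S}d_x+\sum_{y\in Y}\mu_y(S\setminus T_y)+\delta(S)$. The
middle sum equals $\sum_{x\in S}\ell_x$.
\end{proof}

\begin{proposition}\label{prop:detM}
The determinant of~$M$ satisfies
\begin{equation}\label{eq:detM}
\det M\le\Bigl(\prod_{x\in K}d_x\Bigr)
\exp\Bigl(\sum_{x\in K}\frac{\ell_x}{d_x}\Bigr).
\end{equation}
If $Y$ is independent, then $\det M=\prod_{x\in K}d_x$ holds if and only if the
sets~$T_y$ form a chain.
\end{proposition}

\begin{proof}
Write $K=\{x_1,\dots,x_k\}$, where the degrees $a_j=d_{x_j}$ satisfy
$a_1\ge\dots\ge a_k$. Put $S_j=\{x_1,\dots,x_j\}$, $\delta_j=\delta(S_j)$, and
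$\delta_0=0$. The vectors
\[
u_1=\frac{\one}{\sqrt k}
\qquad\text{and}\qquad
u_j=\frac{\one_{S_{j-1}}-(j-1)e_{x_j}}{\sqrt{j(j-1)}}\quad(2\le j\le k)
\]
form an orthonormal basis of~$\RR^K$, and $u_2,\dots,u_j$ span the image
of~$P_{S_j}$. Hence $Q_{S_j}=\sum_{i\le j}u_iu_i^\top$, and
Lemma~\ref{lem:trace} yields
\begin{equation}\label{eq:diagonal}
u_j^\top Mu_j=a_j+\ell_{x_j}+\delta_j-\delta_{j-1}\qquad(1\le j\le k).
\end{equation}
Hadamard's inequality~\cite[Theorem~7.8.1]{HornJohnson} bounds the determinant
of a positive semidefinite matrix by the product of its diagonal entries. We
apply it in the basis $u_1,\dots,u_k$ and then use $t\le e^{t-1}$ on each
factor. Since $\delta_0=\delta_k=0$, the result is
\begin{equation}\label{eq:hadamard}
\frac{\det M}{a_1\cdots a_k}
\le\prod_{j=1}^k\frac{u_j^\top Mu_j}{a_j}
\le\exp\Bigl(\sum_{j=1}^k\frac{\ell_{x_j}}{a_j}
-\sum_{j=1}^{k-1}\delta_j\Bigl(\frac1{a_{j+1}}-\frac1{a_j}\Bigr)\Bigr).
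\end{equation}
The last sum is nonnegative, which proves inequality~\eqref{eq:detM}.

Now let $Y$ be independent, so that the leaks vanish and $\mu_y$ is uniform on
the nonempty set~$T_y$. If $\det M=a_1\cdots a_k$, then both inequalities
in~\eqref{eq:hadamard} are equalities. As $t=e^{t-1}$ only for $t=1$, we get
$u_j^\top Mu_j=a_j$ for every~$j$, and so every~$\delta_j$ is zero. For
$j=|T_y|$, the vanishing of the term of~$y$ in~\eqref{eq:def-delta} means that
one of $S_j$ and~$T_y$ contains the other. These sets have the same size, so
$T_y=S_j$. Thus the sets~$T_y$ form a chain.

Conversely, suppose that they form a chain. Then every vertex of~$T_y$ has
larger degree than every vertex of $K\setminus T_y$, so $T_y=S_{|T_y|}$. We
have $D_K=k\,\Id+\sum_y\diag(\one_{T_y})$ and
$W=\sum_y|T_y|^{-1}\one_{T_y}\one_{T_y}^\top$, whence
$M=k\,\Id+\sum_yQ_{T_y}$. It follows that $u_j$ is an eigenvector of~$M$ with
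eigenvalue $k+\#\{y:|T_y|\ge j\}=a_j$, and so $\det M=a_1\cdots a_k$.
\end{proof}

\begin{example}\label{ex:running}
Let $G_0$ be the $4$-cycle $x_1x_2y_2y_1$ with loops at $x_1$ and~$x_2$. It is
reduced, and its degrees are $3$ on~$K$ and $2$ on~$Y$. Here
\[
L_Y=\begin{pmatrix}2&-1\\-1&2\end{pmatrix},\qquad
\Gamma=\frac13\begin{pmatrix}2&1\\1&2\end{pmatrix},\qquad
M=\frac13\begin{pmatrix}10&2\\2&10\end{pmatrix}.
\]
Both leaks equal~$\frac13$, and $\delta_1=\frac23$.
Equation~\eqref{eq:diagonal} gives the diagonal entries $4$ and~$\frac83$,
which in this example are the eigenvalues of~$M$. Thus $\det M=\frac{32}3$ is
\emph{larger} than the product~$9$ of the degrees in~$K$. The excess is offset
by $\det L_Y=3$, which is smaller than the product~$4$ of the degrees in~$Y$,
and $\Psi(G_0)=\frac{32}{36}$.
\end{example}

\section{Closed walks among the loopless vertices}\label{sec:walks}

Throughout this section $G$ is reduced. Define
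\begin{equation}\label{eq:def-theta}
\Theta=\sum_{\{y,w\}}r_yr_w+2\sum_{\{y,w,w'\}}r_yr_wr_{w'},
\end{equation}
where the first sum is over the edges and the second over the triangles
contained in~$Y$.

\begin{lemma}\label{lem:walks}
We have $\det L_Y\le e^{-\Theta}\prod_{y\in Y}d_y$, and the inequality is
strict if $Y$ contains an edge.
\end{lemma}

\begin{proof}
Since the spectral radius of~$\Pi$ is less than~$1$, we have
\[
\log\frac{\prod_{y\in Y}d_y}{\det L_Y}=-\log\det(\Id-\Pi)
=\sum_{j\ge1}\frac{\tr\Pi^j}{j}.
\]
Every term is nonnegative. The terms with $j=2$ and $j=3$ add up to~$\Theta$,
and the term with $j=4$ is positive if $Y$ contains an edge.
\end{proof}

Conditions (R2) and~(R3) are used through the next lemma. For $y\in Y$, let
$b_y=|N(y)\cap Y|$.

\begin{lemma}\label{lem:degrees}
If $y,w\in Y$ are adjacent, then $d_y\ge b_w$ and $d_yd_w\ge b_w(k+b_y)$.
\end{lemma}

\begin{proof}
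Let $c=|K\setminus T_w|$. Then $d_w=k-c+b_w$, so $b_w\le c$ by~(R2). By~(R3),
every vertex of $K\setminus T_w$ is adjacent to~$y$, so $d_y\ge c+b_y\ge b_w$.
Finally,
\[
d_yd_w-b_w(k+b_y)\ge(c+b_y)(k-c+b_w)-b_w(k+b_y)=(k-c)(c+b_y-b_w)\ge0 .
\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:leak}
Every vertex $x\in K$ satisfies $\ell_x/d_x\le\Theta/k$.
\end{proposition}

\begin{proof}
Let $Z=Y\cap N(x)$ and $O=Y\setminus N(x)$, and put $\rho=|Z|/k$. By~(R1) we
have $d_x=k(1+\rho)$, so we must show that $\ell_x\le(1+\rho)\Theta$. By~(R3),
all the neighbors in~$Y$ of a vertex of~$O$ belong to~$Z$. Let
$\varphi=\Gamma\one_O$, which is a nonnegative vector. Since $\Gamma$ is
symmetric, the definition~\eqref{eq:def-mu} gives
\begin{equation}\label{eq:leak-phi}
\ell_x=\one_O^\top\Gamma\one_Z=\sum_{w\in Z}\varphi_w .
\end{equation}

\smallskip\noindent\emph{A uniform bound on $\varphi$.}
We claim that
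\begin{equation}\label{eq:phi-bound}
\varphi_w\le\frac1k\qquad(w\in Z).
\end{equation}
Define $g\in\RR^Y$ by $g_w=1/k$ for $w\in Z$ and $g_y=(k+b_y)/(kd_y)$ for
$y\in O$. For $y\in O$ we have $(L_Yg)_y=d_yg_y-b_y/k=1$. Now let $w\in Z$.
Every neighbor $v\in Y$ of~$w$ satisfies $g_v\le d_w/(kb_w)$. For $v\in O$ this
is Lemma~\ref{lem:degrees}, and for $v\in Z$ it holds because $b_w\le d_w$.
There are $b_w$ such neighbors, so $(L_Yg)_w\ge0$. We have shown that
$L_Yg\ge\one_O$ coordinatewise. As $\Gamma$ is nonnegative, it follows that
$g\ge\varphi$, which proves the claim.

\smallskip\noindent\emph{Elimination of the set $O$.}
For $w,w'\in Z$, define
\[
\alpha_w=\sum_{y\in O\cap N(w)}r_y,\qquad
\gamma_{ww'}=\sum_{y\in O\cap N(w)\cap N(w')}r_y,\qquad
H_w=d_w\varphi_w .
\]
Then $\gamma_{ww'}\le\alpha_w$. Also $\alpha_w\le1$, because by
Lemma~\ref{lem:degrees} it is a sum of at most $b_w$ terms, each at most
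$1/b_w$. At a vertex $y\in O$, the equation $L_Y\varphi=\one_O$ reads
$\varphi_y=r_y\bigl(1+\sum_{w'\in Z\cap N(y)}\varphi_{w'}\bigr)$. Substituting
this into the same equation at a vertex $w\in Z$, we obtain
\begin{equation}\label{eq:H}
H_w=\alpha_w+\sum_{w'\in Z}(A_{ww'}+\gamma_{ww'})\,\varphi_{w'} .
\end{equation}
Inequality~\eqref{eq:phi-bound} now gives two bounds, the first by~(R2) and the
second by equation~\eqref{eq:H}:
\begin{equation}\label{eq:H-bounds}
H_w\le1
\qquad\text{and}\qquad
H_w\le\alpha_w+\rho(1+\alpha_w).
\end{equation}
Moreover, equations \eqref{eq:leak-phi} and~\eqref{eq:H} imply that
\begin{equation}\label{eq:leak-split}
\ell_x=\Bigl(1+\sum_{w'\in Z}\varphi_{w'}\Bigr)\sum_{w\in Z}r_w\alpha_w
+\sum_{w,w'\in Z}r_w\,(A_{ww'}+\gamma_{ww'}-\alpha_w)\,\varphi_{w'} .
\end{equation}

\smallskip\noindent\emph{The edges inside $Z$.}
In the double sum in~\eqref{eq:leak-split}, the terms with $A_{ww'}=0$ are
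nonpositive; these include the terms with $w=w'$. Consider an edge $\{w,w'\}$
inside~$Z$, with its ends named so that $\alpha_w\ge\alpha_{w'}$. Its two terms
add up to
\begin{equation}\label{eq:edge-term}
r_wr_{w'}\Bigl((1-\alpha_{w'})H_w+(1-\alpha_w)H_{w'}
+\gamma_{ww'}(H_w+H_{w'})\Bigr).
\end{equation}
Using the first bound in~\eqref{eq:H-bounds} for~$w$ and the second for~$w'$,
we get
\begin{align*}
(1-\alpha_{w'})H_w+(1-\alpha_w)H_{w'}
&\le1-\alpha_w\alpha_{w'}+\rho\,(1-\alpha_w)(1+\alpha_{w'})\\
&\le1+\rho .
\end{align*}
Since also $H_w+H_{w'}\le2$, the quantity~\eqref{eq:edge-term} is at most
$(1+\rho)\,r_wr_{w'}(1+2\gamma_{ww'})$.

By inequality~\eqref{eq:phi-bound}, the first factor in~\eqref{eq:leak-split}
is at most $1+\rho$. Therefore
\[
\frac{\ell_x}{1+\rho}\le\sum_{w\in Z}r_w\alpha_w
+\sum_{\{w,w'\}}r_wr_{w'}+2\sum_{\{w,w'\}}r_wr_{w'}\gamma_{ww'},
\]
where the last two sums are over the edges inside~$Z$. The three terms on the
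right are the contributions to~\eqref{eq:def-theta} of the edges between $O$
and~$Z$, of the edges inside~$Z$, and of the triangles with one vertex in~$O$
and two in~$Z$. Their total is at most~$\Theta$.
\end{proof}

\begin{example}
For the graph~$G_0$ of Example~\ref{ex:running}, the set~$Y$ contains one edge,
and $\Theta=\frac14$. Lemma~\ref{lem:walks} reads $3<4e^{-1/4}$, and
Proposition~\ref{prop:leak} reads $\frac19\le\frac18$.
\end{example}

\section{Proof of the main theorems}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The case $n=1$ is trivial, so fix a vertex set~$V$ with $n\ge2$.

\smallskip\noindent\emph{The inequality.}
There are finitely many connected graphs on~$V$. Let $G$ be one that
maximizes~$\Psi$. By Proposition~\ref{prop:reduced} it is reduced, and so
Lemma~\ref{lem:factor}, Proposition~\ref{prop:detM}, Lemma~\ref{lem:walks}, and
Proposition~\ref{prop:leak} give
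\begin{equation}\label{eq:chain}
\Psi(G)=\frac{\det L_Y}{\prod_{y\in Y}d_y}\cdot\frac{\det M}{\prod_{x\in K}d_x}
\le\exp\Bigl(-\Theta+\sum_{x\in K}\frac{\ell_x}{d_x}\Bigr)\le1 .
\end{equation}
Hence $\Psi\le1$ for every connected graph on~$V$.

\smallskip\noindent\emph{Equality forces a chain of neighborhoods.}
Let $G$ be any connected graph on~$V$ with $\Psi(G)=1$. Then $G$
maximizes~$\Psi$, so it is reduced and satisfies~\eqref{eq:chain}. The
strictness in Lemma~\ref{lem:walks} shows that $Y$ is independent. Thus
$\det L_Y=\prod_{y\in Y}d_y$, and so $\det M=\prod_{x\in K}d_x$. By
Proposition~\ref{prop:detM}, the neighborhoods $N(y)=T_y$ of the vertices
of~$Y$ form a chain. The neighborhoods $N(x)=K\cup\{y:x\in T_y\}$ of the
vertices of~$K$ then form a chain as well. Since
$N(y)\subseteq K\subseteq N(x)$ for all $y\in Y$ and $x\in K$, the two chains
combine into one.

\smallskip\noindent\emph{A chain of neighborhoods gives equality.}
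Suppose that all the neighborhoods form a chain, and let $u\ne v$ be vertices
with $N(u)\subseteq N(v)$. If $u,v\in K$, then $u\in N(u)\subseteq N(v)$, so
$u$ and~$v$ are adjacent. If $u,v\in Y$, then $v\notin N(v)$, so they are not
adjacent. Hence $K$ is a clique and $Y$ is independent, and $\Psi(G)=1$ by
Lemma~\ref{lem:factor} and Proposition~\ref{prop:detM}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:simple}]
Here $d_v$ denotes the degree in the simple graph~$G$. Placing loops on a
nonempty set~$K$ and applying Theorem~\ref{thm:main}, we get
\[
\tau(G)\le\beta(K),\qquad\text{where}\quad
\beta(K)=\frac{\prod_vd_v}{n\,|K|}\prod_{v\in K}\Bigl(1+\frac1{d_v}\Bigr).
\]
Among the sets of size~$j$, the function~$\beta$ is minimized by a set~$K_j$ of
$j$ vertices of largest degree. The ratio
$\beta(K_{j+1})/\beta(K_j)=(1+1/d_{j+1})/(1+1/j)$ is less than~$1$ for $j<h$
and at least~$1$ for $j\ge h$. So the minimum of~$\beta$ is $\beta(K_h)$, which
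is the right-hand side of inequality~\eqref{eq:simple}.

If $\tau(G)=\beta(K_h)$, then the preceding proof shows that $K_h$ is a clique
and that the other vertices are independent and have nested neighborhoods. Thus
$G$ is a threshold graph. Conversely, let $G$ be a connected threshold graph,
and place loops on the clique~$K$ of its defining partition. The neighborhoods
then form a chain, so $\tau(G)=\beta(K)\ge\beta(K_h)\ge\tau(G)$.
\end{proof}

\section{Further remarks}\label{sec:further}

\subsection{A polynomial form}
Give each vertex~$v$ a weight~$z_v$, and write $z(S)=\sum_{v\in S}z_v$. The
\emph{degree enumerator} of~$G$ is the polynomial
\[
E_G(z)=\sum_{T}\,\prod_{v\in V}z_v^{\deg_T(v)-1},
\]
in which $T$ runs over the spanning trees of~$G$. We pass to weights by
duplicating vertices, as Cherkashin and Prozorov~\cite{CP} did for bipartite
graphs.

\begin{corollary}\label{cor:polynomial}
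Let $G$ be a looped graph with $n\ge2$ vertices. For all nonnegative real
weights, we have
\begin{equation}\label{eq:polynomial}
z(V)\,z(K)\,E_G(z)\le\prod_{v\in V}z\bigl(N(v)\bigr).
\end{equation}
\end{corollary}

\begin{proof}
We may assume that $G$ is connected and $k\ge1$, since otherwise the left-hand
side is zero. Both sides are homogeneous polynomials of degree~$n$, so it
suffices to treat positive integer weights. Form a graph~$G^z$ by replacing
each vertex~$v$ with $z_v$ copies, and declaring a copy of~$u$ to be a neighbor
of a copy of~$v$ exactly when $A_{uv}=1$. This graph is connected, it has
$z(V)$ vertices and $z(K)$ loops, and every copy of~$v$ has degree
$\Delta_v=z(N(v))$.

The vectors with sum zero that are supported on the copies of~$v$ give the
Laplacian matrix of~$G^z$ the eigenvalue~$\Delta_v$ with multiplicity $z_v-1$.
On the vectors that are constant on each set of copies, this matrix acts as
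$\diag(z)^{-1}L_z$, where $L_z$ is the Laplacian matrix of~$G$ with weight
$z_uz_v$ on the edge~$uv$. By the weighted matrix-tree theorem, each principal
minor of~$L_z$ of order $n-1$ equals $E_G(z)\prod_vz_v$. The product of the
nonzero eigenvalues of $\diag(z)^{-1}L_z$ is the sum of its principal minors of
order $n-1$, namely $z(V)E_G(z)$. Dividing the product of all the nonzero
eigenvalues by~$z(V)$, we conclude that
\[
\tau(G^z)=E_G(z)\prod_{v\in V}\Delta_v^{z_v-1}.
\]
Theorem~\ref{thm:main}, applied to~$G^z$, is now
inequality~\eqref{eq:polynomial}.
\end{proof}

\subsection{Bipartite graphs}
The Ferrers bound appears when the weights of the looped vertices tend to zero.

\begin{corollary}[Ho~\cite{Ho}]\label{cor:bipartite}
Every connected simple bipartite graph~$G$ with nonempty parts $X$ and~$Y$
satisfies inequality~\eqref{eq:ferrers}.
\end{corollary}

\begin{proof}
Place a loop on each vertex of~$X$, and use the weight $\varepsilon>0$ on~$X$
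and the weight~$1$ on~$Y$. Every spanning tree~$T$ satisfies
$\sum_{x\in X}(\deg_T(x)-1)=|Y|-1$. In terms of the degrees of the original
simple graph, inequality~\eqref{eq:polynomial} therefore reads
\[
\bigl(\varepsilon|X|+|Y|\bigr)\cdot\varepsilon|X|\cdot\varepsilon^{|Y|-1}\tau(G)
\le\prod_{x\in X}(d_x+\varepsilon)\prod_{y\in Y}(\varepsilon d_y).
\]
Divide by $\varepsilon^{|Y|}$ and let $\varepsilon$ tend to zero.
\end{proof}

\subsection{Laplacian eigenvalues}
Theorem~\ref{thm:main} also controls the characteristic polynomial of~$L$ on a
half-line.

\begin{corollary}\label{cor:spectrum}
Let $G$ be a looped graph, not necessarily connected, with $k\ge0$ loops and
Laplacian eigenvalues $\lambda_1,\dots,\lambda_n$. For all $t>0$ and
$0<p<1$, we have
\begin{equation}\label{eq:spectrum}
\det(L+t\,\Id)\le\frac{t}{k+t}\prod_{v\in V}(d_v+t)
\qquad\text{and}\qquad
\sum_{i=1}^n\lambda_i^p\le\sum_{v\in V}d_v^p-k^p .
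\end{equation}
The second inequality is an equality precisely when the neighborhoods of~$G$
form a chain, and in that case the first is an equality for every~$t$.
\end{corollary}

\begin{proof}
Add a new looped vertex that is adjacent to every vertex of~$G$. Give it the
weight~$t$, and give all other vertices the weight~$1$. By the weighted
matrix-tree theorem, the degree enumerator of the new graph equals
$t^{-1}\det(L+t\,\Id)$, so inequality~\eqref{eq:polynomial} becomes the first
inequality in~\eqref{eq:spectrum}. We rewrite it as
\begin{equation}\label{eq:logs}
\log\Bigl(1+\frac kt\Bigr)+\sum_{i=1}^n\log\Bigl(1+\frac{\lambda_i}t\Bigr)
\le\sum_{v\in V}\log\Bigl(1+\frac{d_v}t\Bigr).
\end{equation}
For $s\ge0$ we have $\int_0^\infty\log(1+s/t)\,t^{p-1}\,dt=C_ps^p$, with a
finite positive constant~$C_p$. Integrating~\eqref{eq:logs} gives the second
inequality.

By continuity, the second inequality is an equality exactly when
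\eqref{eq:logs} is an equality for every~$t$. For a positive integer~$t$,
inequality~\eqref{eq:logs} is Theorem~\ref{thm:main} for the graph obtained by
replacing the new vertex with $t$ copies. The neighborhoods of that graph form
a chain if and only if those of~$G$ do. It remains to observe that both sides
of the first inequality in~\eqref{eq:spectrum} are rational functions of~$t$,
so that equality at all positive integers implies equality for every~$t$.
\end{proof}

Corollary~\ref{cor:spectrum} compares the degree sequence with the spectrum
of~$L$ after one zero eigenvalue has been replaced by~$k$. The analogous
comparison in the bipartite case is a majorization~\cite[Section~5]{Ho}, but no
majorization holds here. For the path on four vertices with loops at its two
inner vertices, the degrees are $(3,3,1,1)$ and the modified spectrum is
$(2+\sqrt2,\,2,\,2,\,2-\sqrt2)$, whose two largest entries have sum less
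than~$6$.

\subsection{Other degree sequences}
Theorem~\ref{thm:simple} does not determine the largest value of~$\tau(G)$ for
a degree sequence that is not the degree sequence of a threshold graph. For
regular graphs of a fixed degree at least~$3$, for instance, McKay's
bound~\cite{McKay} is smaller than ours by a factor exponential in~$n$. It
would be interesting to find one explicit bound that is exact on threshold
graphs and also has McKay's growth rate on regular graphs.

\section*{Statement on AI use}
This paper was written by an AI system. Its proofs have not been refereed or
formalized.

\end{document}
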